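# Flattening the Rashba ring for laser-coupled neutral atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser-coupled atoms acquire the Rashba Hamiltonian only in the limit of strong coupling $\Omega$. At finite coupling the energy varies around the ring of minima, by an amount $\propto\Omega^{2-N}$ in the $N$-state ring-coupling scheme. We construct static plane-wave schemes that reduce this to $\Omega^{2-N^2/2}$ for every even $N\ge6$. They keep a fixed spin-orbit strength, an exact Dirac point, and the pseudospin pair lowest in energy. Quadratic growth of the exponent is the best possible when the states have distinct momentum displacements. For three and four states we determine the optimal laws, $\Omega^{-1}$ and $\Omega^{-5}$. We also give a simple four-level scheme, compatible with the selection rules of $^{87}$Rb, that reaches $\Omega^{-4}$.

---

Rashba spin-orbit (SO) coupling [1] gives a particle in two dimensions a whole ring of lowest-energy states. This degeneracy underlies predictions of fragmented condensates and of fermion-like ground states of bosons [2,3]. Neutral atoms obtain SO coupling from laser fields [4,5], and a finite set of beams is not rotationally symmetric. At finite coupling $\Omega$ the ring is therefore corrugated, with a peak-to-peak energy $E_{\rm mod}$.

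Campbell, Juzeliūnas and Spielman [6] coupled $N$ internal states in a cycle, which places the pseudospin pair at the bottom of the spectrum, and found $E_{\rm mod}\propto\Omega^{2-N}$. Three-state versions have since been developed and realized [7–9], and a bilayer version with four states has been proposed [10]. To our knowledge the exponent $N-2$ has not been improved for static plane-wave coupling. Optical lattices and time-dependent driving [11–13] offer other routes, which we do not treat.

Here we show that this exponent is far from optimal for every $N\ge4$. We reduce the problem to the splitting of two eigenvalues of a non-Hermitian matrix, which yields both new schemes and limits on all schemes. Writing $E_{\rm mod}\propto\Omega^{-p}$, the exponents $p$ are:

| States | Ring scheme [6] | This work | Upper limit |
|---|---|---|---|
| 3 | 1 | 1 | 1 |
| 4 | 2 | **5** | 5 |
| 6 | 4 | **16** | 28\* |
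| 8 | 6 | **30** | 54\* |
| even $N\ge6$ | $N-2$ | $N^2/2-2$ | $(N^2-N-2)$\* |

Starred limits assume that the momentum displacements remain distinct as $\Omega\to\infty$. For odd $N\ge5$, adding an uncoupled state gives the exponent found for $N-1$.

We consider $N$ long-lived states coupled by plane waves that transfer momentum $\mathbf K_j-\mathbf K_k$ in the transition $k\to j$. In recoil units $k_L$ and $E_L$, the rotating-frame Hamiltonian at quasimomentum $\mathbf q$ is $H_{jk}=|\mathbf q+\mathbf K_j|^2\delta_{jk}+V_{jk}$, where the Hermitian matrix $V$ contains the couplings and detunings. With $z=q_x+iq_y$ and $\kappa={\rm diag}(K_{j,x}-iK_{j,y})$,

$$H=|z|^2+z\kappa+\bar z\kappa^\dagger+\Omega W+U, \tag{1}$$

where $\Omega W+U=H(0)$. Any normal matrix $\kappa$ is allowed, since its eigenvectors can be taken as the bare states.

We call Eq. (1) a *Rashba scheme* if, as $\Omega\to\infty$:

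- $\kappa$ and $W$ converge, and $U\to0$;
- $W\ge0$ and its limit have two-dimensional kernels;
- the projection $\kappa_c$ of the limiting $\kappa$ onto the limiting kernel is nilpotent, with norm $2r>0$.

The lowest two bands are then described in the limit by $|\mathbf q|^2+2r(\sigma_xq_y-\sigma_yq_x)$, whose minima lie on a ring of radius $r$.

This definition is general. Take any sequence of schemes with bounded $\mathbf K_j$ whose lowest two bands tend to $|\mathbf q|^2\pm2r|\mathbf q|$, and whose other levels at $\mathbf q=0$ lie between two fixed positive multiples of $\Omega$. Splitting $H(0)$ into its upper part $\Omega W$ and its lower part $U$, and passing to a subsequence, gives a Rashba scheme.

Let $e(\theta)$ be the minimum of the lowest band along the ray at angle $\theta$. As in Ref. [6], $E_{\rm mod}=\max e-\min e$. All our constructions have $U=0$, so the two lowest bands touch at $\mathbf q=0$ for every $\Omega$.

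## *Flatness criterion*

Write the two eigenvalues of $W+\zeta\kappa$ that vanish at $\zeta=0$ as $t\pm\sqrt\Delta$, with

$$t=t_1\zeta+\cdots,\qquad \Delta=\sum_{j\ge2}\delta_j\zeta^j .$$

Here $t_1={\rm tr}\,\kappa_c/2$ and $\delta_2=t_1^2-\det\kappa_c$, so $\kappa_c$ is nilpotent exactly when $t_1=\delta_2=0$. Let $\delta_m$ be the first nonzero coefficient for the limiting pair $(\kappa,W)$.

**(a)** Every Rashba scheme with this limit obeys

$$E_{\rm mod}\ge\big[|\delta_m|/4-o(1)\big]\,(r/\Omega)^{m-2}. \tag{2}$$

**(b)** Suppose the limit lies in an analytic family of pairs, with $\kappa$ normal and $W\ge0$ of rank $N-2$, in which the Jacobian of $(t_1,\delta_2,\dots,\delta_{m-1})$ is onto. Then retuning the parameters by $O(1/\Omega)$, with $U=0$, gives

$$E_{\rm mod}=\big[|\delta_m|+o(1)\big]\,(r/\Omega)^{m-2}. \tag{3}$$

Symmetry weakens the hypothesis of (b). If $\det(\lambda+W+\zeta\kappa+\xi\kappa^\dagger)$ has real coefficients throughout the family, only real variations are needed. If it is invariant under $(\zeta,\xi)\to(\omega\zeta,\xi/\omega)$ with $\omega=e^{2\pi i/n}$ and $n\ge2$, only the $\delta_j$ with $j$ divisible by $n$ need to be varied.

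Discriminants at complex momentum were used by Filonov and Kachkovskiy [14] to show that band edges of scalar periodic operators in two dimensions are isolated points. Equations (2) and (3) use a related idea quantitatively. We now derive them.

The two small eigenvalues of $W+\tau U+\zeta\kappa+\xi\kappa^\dagger$ are $\hat t\pm\sqrt{\hat\Delta}$. The functions $\hat t$ and $\hat\Delta$ are holomorphic near $(\tau,\zeta,\xi)=0$ and vanish there to first and second order, respectively. Replace $\bar z$ by an independent variable $w$, and set

$$u=1/z,\qquad x=w/z,\qquad \zeta=z/\Omega,\qquad(\tau,\zeta,\xi)=\zeta\,(u,1,x).$$

Then $T=\hat t/\zeta$ and $D=\hat\Delta/\zeta^2$ are holomorphic in $(\zeta,u,x)$ for small $\zeta$ and bounded $u,x$. The lowest band is

$$E(z,w)=z^2\big(x+uT-u\sqrt D\big).$$

Let $\mathcal E(z)$ be its stationary value in $w$ at fixed $z$. The stationarity condition is

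$$4D\,(1+uT_x)^2=u^2D_x^2 . \tag{4}$$

For the limiting scheme at $\zeta=0$ we have $T=0$ and $D=4r^2x$, so Eq. (4) has the simple root $x=r^2u^2$. By the implicit function theorem this root continues holomorphically to $|u|\le2/r$, $|\zeta|\le\zeta_0$, uniformly for nearby schemes. Hence

$$\mathcal E(z)=z^2\,\Phi(z/\Omega,1/z),\qquad \Phi=x+uT-\frac{u^2D_x}{2(1+uT_x)}=\sum_{a,b\ge0}\Phi_{ab}\,\zeta^au^b ,$$

for $r/2\le|z|\le\zeta_0\Omega$. The Laurent coefficients of $\mathcal E=\sum_j\mathcal E_jz^j$ are

$$\mathcal E_1=\Phi_{01}+O(1/\Omega),\qquad \mathcal E_j=\Omega^{2-j}\big[\Phi_{j-2,0}+O(1/\Omega)\big]\quad(j\ge2). \tag{5}$$

Cauchy's estimate also gives $|\mathcal E_j|\le C(\zeta_0\Omega)^{2-j}$ for $j\ge2$.

At $u=0$, Eq. (4) reads $D=0$, and $\Phi=x$. Since $D(\zeta,0,0)=\Delta/\zeta^2$ and $D_x\approx4r^2$, we find

$$\Phi(\zeta,0)=-\frac{\Delta(\zeta)}{\zeta^2}\times(\text{a holomorphic factor}),$$

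where the factor equals $1/4r^2$ for the limiting scheme at $\zeta=0$. Thus the $\Phi_{j-2,0}$ are invertible triangular combinations of the $\delta_j$, and

$$\mathcal E_m=-\big[\delta_m/4r^2+o(1)\big]\,\Omega^{2-m}. \tag{6}$$

For $U=0$ the same equations give $\Phi_{01}=t_1+\bar t_1\Phi_{00}$.

We next relate $\mathcal E$ to the physical energy. The lowest band exceeds $|z|^2-2\|\kappa\||z|-\|U\|$ and converges on bounded sets to the Rashba dispersion. Near the ring, $E\to zw-2r\sqrt{zw}$ together with its derivatives. The radial minima therefore form a smooth curve $z(\theta)=R(\theta)e^{i\theta}$, with $R\to r$ and $e\to-r^2$ together with their derivatives. On this curve $\partial_wE=ie^{i\theta}e'/2R$, while $\partial_w^2E$ stays away from zero. It follows that

$$\mathcal E(z(\theta))=e(\theta)+\beta(\theta)\,e'(\theta)^2, \tag{7}$$

with $\beta$ and $\beta'$ uniformly bounded.

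To obtain (a), use the inequality $e'^2\le2E_{\rm mod}\max|e''|$, which holds for any smooth periodic function. Equation (7) then gives $|\mathcal E-\min e|\le[1+o(1)]E_{\rm mod}$ on the curve. Cauchy's integral along it gives $|\mathcal E_m|r^m\le[1+o(1)]E_{\rm mod}$, and Eq. (6) yields Eq. (2).

To obtain (b), note that $\mathcal E_1$ and $\Omega^{j-2}\mathcal E_j$ are analytic in the parameters and in $1/\Omega$, and inherit the symmetries stated above. By Eq. (5) and the implicit function theorem, we can solve

$$\mathcal E_1=\dots=\mathcal E_{m-1}=0 \tag{8}$$

with parameter shifts of order $1/\Omega$.

It remains to control the part $\mathcal E_-$ of $\mathcal E$ that contains negative powers of $z$. Define

$$f(\theta)=2\,{\rm Re}(\mathcal E_mr^me^{im\theta}),\qquad g(z)=\mathcal E_-(z)-\bar{\mathcal E}_mr^{2m}z^{-m},\qquad G(\theta)=g(z(\theta)).$$

Differentiating Eq. (7) and using Eq. (8) gives, in the $L^2$ norm,

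$$G'=(e-f)'+o\big(\Omega^{2-m}+\|e'\|\big). \tag{9}$$

The function $g$ is holomorphic outside the curve and is $O(1/z)$ at infinity, so

$$0=\oint z\,(dg/dz)^2\,dz=\int G'^2\,(z/z')\,d\theta .$$

Since $z/z'\to-i$ uniformly, $\|{\rm Re}\,G'\|^2-\|{\rm Im}\,G'\|^2=o(\|G'\|^2)$. Hence $\|G'\|\le2\|{\rm Im}\,G'\|$ for large $\Omega$.

Because $e-f$ is real, Eq. (9) now gives $\|(e-f)'\|=o(\Omega^{2-m}+\|e'\|)$. As $\|f'\|=O(\Omega^{2-m})$, we conclude that $e={\rm const}+f+o(\Omega^{2-m})$ uniformly. The peak-to-peak value of $f$ is $4|\mathcal E_m|r^m$, which proves Eq. (3).

As a check, the ring scheme has $\det(\lambda+W+\zeta\kappa)=\prod_\ell(\lambda+w_\ell)-(-\zeta)^N$, where the $w_\ell$ are the eigenvalues of $W$, two of which vanish. Thus $m=N$. For $N=4$ we have $r=1/2$ and $\delta_4=1/2$, so $E_{\rm mod}\simeq1/(8\Omega^2)$, in agreement with Ref. [6].

The starred limits in the table follow from (a). If the eigenvalues of $\kappa$ are distinct, the discriminant of the characteristic polynomial of $W+\zeta\kappa$ is a nonzero polynomial in $\zeta$ of degree $N(N-1)$. Near $\zeta=0$ it equals $\Delta$ times a holomorphic function. Therefore $m\le N(N-1)$.

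## *Schemes with $N=2n\ge6$ states*

We start from two identical copies, $\uparrow$ and $\downarrow$, of an $n$-state ring and couple them weakly. Let $S|\ell\rangle=|\ell+1\rangle$ for $\ell\in\mathbb Z_n$, and let $v={\rm diag}(0,1,\dots,n-1)$. Take

$$\kappa=\begin{pmatrix}S&0\\0&S\end{pmatrix}\left[1+\frac\epsilon n\begin{pmatrix}-\nu&\mu S\\ \mu S^T&\nu\end{pmatrix}\right],\qquad W=\begin{pmatrix}v+\epsilon X&\epsilon SY\\ \epsilon YS^T&v-\epsilon X\end{pmatrix}. \tag{10}$$

Here $\mu$ and $\nu$ are real, $X$ and $Y$ are real diagonal matrices, and $X_0=0$. The matrix $\kappa$ is a product of commuting unitary and Hermitian matrices, so it is normal. The $\mathbf K_j$ lie on two concentric regular $n$-gons.

The matrix $W$ splits into $2\times2$ blocks on the pairs $|\ell+1,\uparrow\rangle$, $|\ell,\downarrow\rangle$. We add $O(\epsilon^2)$ terms to its two zero diagonal entries so that the blocks containing them are singular. For small $\epsilon$, $W$ is then nonnegative with a two-dimensional kernel.

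All matrices are real. Assign charge $\ell$ to $|\ell+1,\uparrow\rangle$ and $|\ell,\downarrow\rangle$. Then $W$ conserves the charge and $\kappa$ raises it by one, modulo $n$. Both symmetries in (b) therefore apply, and $\kappa_c$ is nilpotent because $n\ge3$.

Let $-\lambda$ be the small eigenvalue of $v+\zeta S$. Define

$$d_\ell=\lambda+\ell\quad(0\le\ell<n),\qquad P=\prod_{\ell\ge1}d_\ell,\qquad Q=\lambda P,\qquad s=\sum_\ell\ell .$$

The eigenvalue equation is $Q(\lambda)=(-\zeta)^n$. The right and left eigenvectors satisfy $\psi_\ell=-\zeta\psi_{\ell-1}/d_\ell$ and $\phi_{\ell+1}=-d_\ell\phi_\ell/\zeta$. We can normalize them so that

$$\phi_\ell\psi_\ell=\frac1{d_\ell},\qquad\phi_{\ell+1}\psi_\ell=-\frac1\zeta,\qquad\phi_{\ell+2}\psi_\ell=\frac{d_{\ell+1}}{\zeta^2},\qquad\phi_\ell\psi_{\ell+1}=-\frac{\zeta}{d_\ell d_{\ell+1}} .$$

Then $\phi^T\psi=Q'/Q$. Degenerate perturbation theory splits the two copies by the matrix $\epsilon(Q/Q')M$, with

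$$M_{\uparrow\uparrow}=-M_{\downarrow\downarrow}=\nu+\sum_{\ell\ge1}\frac{X_\ell}{d_\ell}\equiv\frac{c(\lambda)}{P},$$

$$M_{\uparrow\downarrow}=\frac{\mu(\lambda+a)}{\zeta},\qquad a=\frac sn-\frac1\mu\sum_\ell Y_\ell,$$

$$M_{\downarrow\uparrow}=\zeta\sum_\ell\left[\frac{\mu}{n\,d_\ell}-\frac{Y_\ell}{d_\ell d_{\ell+1}}\right]\equiv\frac{\zeta\,b(\lambda)}{\mu Q}.$$

By partial fractions, $c$ can be any real polynomial of degree at most $n-1$, with $c_{n-1}=\nu$. Likewise $b$ can be any real polynomial of degree $n-1$ with leading coefficient $\mu^2$. Its next coefficient fixes $a$ through

$$b_{n-2}=\mu^2\big[a+(n-2)s/n\big]. \tag{11}$$

We obtain

$$\Delta=\epsilon^2\,\frac{F(\lambda)}{Q'(\lambda)^2}+O(\epsilon^3),\qquad F=\lambda^2c^2+\lambda(\lambda+a)Pb. \tag{12}$$

We now arrange that $F=\lambda^{2n}$. Let $k=n-2$ and

$$\gamma=\frac{(-k)^{n-1}}{P'(-k)}=\frac{(n-2)^{n-1}}{(n-3)!}>0 .$$

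For $0<\nu<1$, set $\mu^2=1-\nu^2$ and

$$c=\lambda^{n-1}-(1-\nu)P-\frac{2\gamma P}{\lambda+k},\qquad b=\frac{\lambda^{2n-2}-c^2}{P}.$$

At each root of $P$ we have $c=\pm\lambda^{n-1}$, so $b$ is a polynomial. Its leading coefficient is $\mu^2$, and

$$c_{n-2}=-(1-\nu)s-2\gamma<0,\qquad b_{n-2}=-2\nu c_{n-2}-\mu^2s .$$

By Eq. (11), $a=0$ exactly when

$$\nu\big[(1-\nu)s+2\gamma\big]=(1-\nu^2)(1-1/n)\,s .$$

The left side is smaller at $\nu=0$ and larger at $\nu=1$, so a root lies between them. For this root, $F=\lambda^2(c^2+Pb)=\lambda^{2n}$.

The Rashba coupling does not vanish. Indeed $c(0)=-(1-\nu+2\gamma/k)P(0)\ne0$, so $b(0)=-c(0)^2/P(0)\neq0$. The part of $\epsilon(Q/Q')M_{\downarrow\uparrow}$ linear in $\zeta$ gives $2r=|\epsilon\,b(0)|/[\mu P(0)]+O(\epsilon^2)$.

To check the Jacobian, hold $\mu$ fixed and vary the $n$ coefficients of $c$ and the $n-1$ lower coefficients of $b$. Denote first-order variations by dots, and suppose that $\dot F_1=\dots=\dot F_{2n-1}=0$.

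Since $F_1=aP(0)b(0)$, we get $\dot a=0$, and hence $\dot b_{n-2}=0$ by Eq. (11). The remaining conditions read

$$2c\dot c+P\dot b=2\nu\dot\nu\,\lambda^{2n-2}.$$

Evaluating at the roots of $P$ and matching the leading coefficient of $\dot c$ gives $\dot c=\dot\nu(\nu c+\mu^2P)$. Then $\dot b=2\dot\nu(\nu b-\mu^2c)$, so

$$0=\dot b_{n-2}=2\dot\nu\mu^2\big[\nu(n-2)s/n-c_{n-2}\big].$$

The bracket is positive, so all variations vanish. The square Jacobian of $(F_1,\dots,F_{2n-1})$ is therefore invertible.

Finally, $\lambda$ is a power series in $\zeta^n$ with a nonzero linear term. At $\epsilon=0$, the coefficients $\delta_n,\delta_{2n},\dots,\delta_{(2n-1)n}$ of $\Delta/\epsilon^2$ are thus invertible triangular combinations of $F_1,\dots,F_{2n-1}$. Since $\Delta/\epsilon^2$ is analytic, the implicit function theorem makes them all vanish for every sufficiently small $\epsilon$, with the Jacobian still onto. The next coefficient is $\delta_{2n^2}=\epsilon^2/P(0)^{2n+2}+O(\epsilon^3)$.

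Fixing such an $\epsilon\ne0$ and applying (b) with $m=2n^2$ gives

$$E_{\rm mod}\propto\Omega^{\,2-N^2/2}. \tag{13}$$

## *Three and four states*

We first construct a four-state scheme with $m=7$. Let

$$k_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$

and let $A_0,A_1,A_2$ be real, symmetric, traceless $2\times2$ matrices. Take

$$\kappa=k_0\otimes1+\epsilon\big[(1-k_0)\otimes A_0+(1+k_0)\otimes J\big]+\kappa_0,\qquad W=B^TB,$$

where $B=(\epsilon A_1,\ 1+\epsilon A_2)$ is a $2\times4$ matrix. The matrix $\kappa$ is real and normal, and $W$ has rank two for small $\epsilon$. The real number $\kappa_0$ adjusts $t_1$ freely without changing $\Delta$, so we omit it while computing $\Delta$.

At $\epsilon=0$ there are two copies of ${\rm diag}(0,1)+\zeta k_0$. The small eigenvalue has right and left eigenvector $(1,-x)$, where now $\zeta=x/(1-x^2)$. The first-order splitting matrix is

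$$\frac{\epsilon x}{1-x^4}\Big[(1+x)C(x)+(1-x)^2J\Big],\qquad C=(1+x)A_0-2(1-x)(A_1-xA_2).$$

The function $c=C_{11}+iC_{12}$ is an arbitrary complex quadratic polynomial. Let $\bar c$ denote the polynomial with conjugated coefficients. Since $C$ anticommutes with $J$,

$$\Delta=\frac{\epsilon^2x^2}{(1-x^4)^2}\Big[(1+x)^2c\bar c-(1-x)^4\Big]+O(\epsilon^3). \tag{14}$$

Choose

$$c\bar c=1-6x+17x^2-32x^3+48x^4=(1-3x)^2+8x^2(1-4x+6x^2).$$

This quartic is positive on the real line, so we can assign to $c$ its two roots in the upper half plane. The bracket in Eq. (14) becomes $64x^5+48x^6$.

Because $c$ and $\bar c$ are coprime, $\dot c\,\bar c+c\,\dot{\bar c}=0$ forces $\dot c$ to be a real multiple of $ic$. The map $c\mapsto c\bar c$, from six real parameters to five, thus has an onto Jacobian.

The implicit function theorem then gives $t_1=\delta_2=\dots=\delta_6=0$ for small $\epsilon>0$, with an onto Jacobian. We have $\delta_7=64\epsilon^2+O(\epsilon^3)$, and $\kappa_c=\epsilon[C(0)+J]+O(\epsilon^2)$ gives $r=\epsilon+O(\epsilon^2)$. By (b),

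$$E_{\rm mod}\propto\Omega^{-5}\qquad(N=4). \tag{15}$$

We now show that $m=3$ for every three-state Rashba scheme and $m\le7$ for every four-state one. By (a), this establishes the unstarred limits in the table.

Let $a_j$ be the eigenvalues of the limiting $\kappa$, and work in its eigenbasis. The expectation values of $\kappa_c$ fill a disk centered at $0$, and they lie in the convex hull of the $a_j$. Hence $0$ is interior to that hull, and the $a_j$ are not collinear. Write the eigenvalues of $W+\zeta\kappa$ as $\zeta x$, and note that $\det(x-\kappa_c)=x^2$.

For $N=3$, $W$ has rank one, and the eigenvalue equation is

$$x^2\,{\rm tr}\,W=\zeta\prod_j(x-a_j).$$

No $a_j$ is zero, because $0$ lies inside their triangle. Thus $x\propto\pm\sqrt\zeta$ and $m=3$.

For $N=4$, let $v$ and $d$ now denote the sum and product of the two nonzero eigenvalues of $W$. The eigenvalue equation is

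$$dx^2-\zeta p_3(x)+\zeta^2p_4(x)=0,\qquad p_4=\prod_j(x-a_j),\qquad\frac{p_3}{p_4}=\sum_j\frac{W_{jj}}{x-a_j}. \tag{16}$$

If $p_3(0)\ne0$, then again $m=3$.

This case includes $p_4(0)=0$. Indeed, if $a_4=0$, the other $a_j$ are nonzero, so $p_3(0)=0$ would require $W_{44}=0$. State 4 would then lie in the kernel of $W$ and be annihilated by both $\kappa_c$ and $\kappa_c^\dagger$. This is impossible for a nonzero nilpotent $2\times2$ matrix.

We may therefore assume $p_4(0)\neq0$ and $p_3=xg(x)$, with $g=vx^2+g_1x+g_0$. Setting $x=\zeta y$ turns Eq. (16) into

$$\big[2dy-g(\zeta y)\big]^2=\Gamma(\zeta y),\qquad\Gamma=g^2-4dp_4 .$$

Both roots $y$ have nonzero limits as $\zeta\to0$, since $p_4(0)\ne0$. Hence $m$ equals $4$ plus the order of vanishing of $\Gamma$ at $0$.

Suppose $m\ge8$, including the case $\Delta\equiv0$. Then $\Gamma=\eta^2x^4$ with $\eta^2=v^2-4d\in[0,v^2)$, and

$$4dp_4=(g-\eta x^2)(g+\eta x^2).$$

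There are at least three distinct $a_j$. So $\eta\ne0$, and after choosing the sign of $\eta$, the first factor has distinct roots. The factors are coprime because $p_4(0)\neq0$. At the roots of the first factor, the residues of $p_3/p_4$ are

$$\frac d{v-\eta}\left(1\mp\frac{g_1}{\sqrt{g_1^2-4(v-\eta)g_0}}\right).$$

By Eq. (16), both residues are real and nonnegative. This leaves two possibilities:

- If $g_1=0$, every $a_j$ is a real multiple of $\sqrt{-g_0}$.
- Otherwise $g_0/g_1^2\le0$, and every $a_j$ is a real multiple of $g_1$.

In both cases the $a_j$ are collinear, a contradiction. Thus $m\le7$, and Eq. (15) is optimal.

## *Implementation*

The schemes above have a ring radius of order $\epsilon k_L$. Giving up one power of $\Omega$ yields a four-level scheme with a radius comparable to that of Ref. [6].

Place $\mathbf K_1$ and $\mathbf K_2$ on the unit circle at angles $\pm\vartheta/2$, with $0<\vartheta<\pi/2$. Complete a rectangle with $\mathbf K_3=-\mathbf K_1$ and $\mathbf K_4=-\mathbf K_2$. Use $V=\Omega W-1$, with

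$$W_{jk}=\frac{1+\chi}2+\frac{1-\chi}2\,e^{i(\varphi_k-\varphi_j)},\qquad(\varphi_j)=(0,\ \varphi,\ \pi,\ \pi+\varphi). \tag{17}$$

The four-state ring is the special case $\chi=0$, $\varphi=\vartheta=\pi/2$. The parameter $\chi$ is the relative strength of two additional links along the diagonals.

In the basis $(|1\rangle\pm|3\rangle)/\sqrt2$, $(|2\rangle\pm|4\rangle)/\sqrt2$, the matrix $W$ splits into even and odd blocks, which the momentum term connects. Expanding the determinant gives

$$\begin{aligned}\det(H-E)={}&\lambda^2\big[(\lambda+2\Omega)^2-4\chi^2\Omega^2\big]-4\Lambda\,zw\sin^2\vartheta\\&-2y\big[\Lambda\cos\vartheta+(1-\chi^2)\Omega^2\cos\varphi\big]+y^2,\end{aligned}\tag{18}$$

where $\lambda=zw-E$, $\Lambda=(\lambda+\Omega)^2-\chi^2\Omega^2$ and $y=z^2+w^2+2zw\cos\vartheta$. This expression is real and even, so only $\delta_2$ and $\delta_4$ need tuning.

Setting $\Omega=1$, $w=0$ and $z=\zeta$ gives $\delta_2=(\cos\vartheta+\cos\varphi)/2$, which vanishes for $\varphi=\pi-\vartheta$. At this phase the quadratic terms of Eq. (18) give $r=\tfrac12\sin\vartheta$, and the eigenvalue equation at $w=0$ becomes

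$$\big[\zeta^2-\lambda(\lambda+2)\cos\vartheta\big]^2+\lambda^2\big[(\lambda+2)^2\sin^2\vartheta-4\chi^2\big]=0 .$$

Hence $\delta_4=(\chi^2-\sin^2\vartheta)/[4(1-\chi^2)^2]$, which vanishes for $\chi=\sin\vartheta$. The second term is then $\lambda^3(\lambda+4)\sin^2\vartheta$. With $\lambda\simeq\zeta^2/(2\cos\vartheta)$, this gives $\delta_6=-\sin^2\vartheta/(8\cos^5\vartheta)$.

The Jacobian of $(\delta_2,\delta_4)$ with respect to $(\varphi,\chi)$ is triangular and invertible, so (b) yields

$$E_{\rm mod}=\frac{\sin^6\vartheta}{128\cos^5\vartheta}\,\frac{1+o(1)}{\Omega^4}. \tag{19}$$

The $O(1/\Omega)$ corrections to $\varphi$ and $\chi$ must be included. They are fixed by $\mathcal E_2=\mathcal E_4=0$, for which Eq. (18) is the only input.

For $\vartheta=\pi/4$, the ring radius is $0.35k_L$, and at $\Omega=5E_L$ the leading term of Eq. (19) is $9\times10^{-6}E_L$. No coupling matrix element then exceeds $5E_L$. The four-state ring with matrix elements of $5E_L$ has a leading term of $1.3\times10^{-3}E_L$. This drops to $1.6\times10^{-4}E_L$ if its recoil is reduced to give the same radius.

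In $^{87}$Rb, the states $|F,m_F\rangle=|1,0\rangle,|1,1\rangle,|2,0\rangle,|2,1\rangle$ differ pairwise by at most one unit of $m_F$. All six links in Eq. (17) are therefore allowed far-detuned Raman transitions. Anderson *et al.* [15] proposed coupling these same states pairwise to obtain three-dimensional SO coupling. Our amplitudes and momenta differ from theirs, and we have not designed a beam layout.

An error $\delta V$ in the couplings shifts each $e(\theta)$ by at most $\|\delta V\|$, and hence changes $E_{\rm mod}$ by at most $2\|\delta V\|$. Calibration will set the practical floor. The benefit of Eq. (19) is that a given small modulation is reached at weaker coupling.

## *Discussion*

The $N$-fold symmetry of the ring scheme removes the first $N-1$ harmonics of the energy modulation. A general scheme has of order $N^2$ adjustable couplings, and our construction uses them to remove of order $N^2$ harmonics.

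The gain concerns the energy along the curve of minima, which determines whether bosons see a degenerate ring or isolated wells. The radius of that curve may still vary at order $1/\Omega$. We do not claim faster convergence of the full pseudospin Hamiltonian to the Rashba form.

Equations (13) and (15) hold for a sufficiently small fixed $\epsilon$. We have not determined how large $\epsilon$ can be or optimized the prefactors, so Eq. (17) is the scheme best suited to experiment. The optimal exponent is now known for three and four states. For larger $N$ with distinct displacements, we have determined it to within a factor that tends to two.
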